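\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Splittings of Surfaces by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\pf{\medskip\noindent{\bf Proof: }}
\newcommand\epf{\hfill$\diamond$\bigskip}
\newcommand\step[1]{\medskip\noindent{\bf #1}}
\newcommand\hyp{\mathbf{H}^2}
\newcommand\R{\mathbf{R}}

\begin{document}

\maketitle

\section{Introduction}

Fix a closed orientable surface $S$ of genus $g\geq 2$, and write
$\Gamma=\pi_1(S)$. When a measured foliation on $S$ is lifted to $\hyp$,
its leaf space becomes an $\R$-tree on which $\Gamma$ acts by isometries.
This {\em dual} action is {\em minimal}: no proper subtree is invariant.
It is also {\em small}: no free group of rank two fixes a nondegenerate
segment.

That these two properties characterize dual actions was conjectured by
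Shalen \cite{Sh}. The original proof has two halves. Given an action on a
tree $T$, Morgan and Otal \cite{MO} build a dual tree $R$ and an
equivariant morphism $R\to T$. Skora \cite{Sk2} then shows that this
morphism cannot fold when the action is small.

\begin{theorem}[Morgan-Otal, Skora]
\label{theorem:main}
If $\Gamma$ acts minimally on an $\R$-tree $T$ and the action is small,
then $T$ is equivariantly isometric to the tree dual to a measured
foliation on $S$.
\end{theorem}

Otal \cite{Ot} gives a full account of this proof; see also \cite{Ka}.
Farb and Wolf \cite{FW} obtain the morphism from a harmonic map and exclude
folds by varying the conformal structure. Bestvina \cite{Be2} deduces the
theorem from the Rips machine. Recently Mart\'{\i}nez-Granado and Thurston
\cite{MT} streamlined the proof of the companion theorem of \cite{Sk1},
whose hypothesis concerns intersections of axes; for small actions they
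refer to \cite{Sk2}.
\medskip

Here we prove Theorem \ref{theorem:main} by two counting arguments. The
first, a count of edges in a planar graph, takes the place of the
Morgan-Otal construction. The second is a growth estimate of Skora's type,
applied directly to the level sets of an explicit map $\hyp\to T$. This map
is never modified. No morphism of trees is constructed, so there are no
folds to classify. Nor is the surface cut into periodic and minimal pieces:
closed and dense leaves, orientable or not, are handled by the same
argument. Beyond elementary facts about trees and $\hyp$, we quote the Morse
lemma, the correspondence between measured laminations and foliations, and
the fact that a minimal tree with no fixed end is determined by its
translation lengths.

\subsection{Outline}

\step{Step 1 (Find a balanced point): }
Triangulate $S$ with one vertex. Send a lift of this vertex to a point of
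$T$ that minimizes the total length of the edges, and send triangles to
tripods. This defines an equivariant map $f:\hyp\to T$. A generic level set
of $f$ crosses at most half of the edges at any vertex.

\step{Step 2 (Leaves are quasigeodesics): }
Each vertex has at least $18$ edges, while a finite planar graph has average
valence less than $6$. With Step 1, this forces the components of generic
level sets to be uniform quasigeodesics.

\step{Step 3 (One geodesic for each level): }
Suppose that two components of $f^{-1}(x)$ follow different geodesics. By
returning along one or the other $n$ times we obtain $2^n$ elements of
$\Gamma$. Near $x$ these act by translations, and only polynomially many
translations occur. This contradicts smallness.

\step{Step 4 (The lamination): }
A generic point $x\in T$ thus determines a geodesic $\ell(x)$. The image
under $\ell$ of length measure on $T$ is a measured lamination, and its
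intersection numbers are the translation lengths of $T$.

\subsection{Acknowledgements}

Several ideas are borrowed. The use of two first return maps and a growth
estimate to contradict smallness comes from Skora \cite{Sk2} (see also
\cite{Ot}), and polynomial growth is a standard tool for isometries of
intervals \cite{GLP}. Foliating triangles by level sets is the usual
construction of tracks and resolutions \cite{Du,Be2}. Base points of least
displacement are familiar from Bestvina \cite{Be1} and Paulin \cite{Pa}, and
ours is a discrete substitute for the harmonic map of \cite{FW}. The edge
count is in the spirit of Dehn's algorithm \cite{LS}. What we believe to be
new is that such a base point already makes the level sets quasigeodesic,
and that the lamination can then be read off from them.

\section{Preliminaries}

\subsection{$\R$-trees}
\label{section:trees}

We recall some facts from \cite{CM}. For an isometry $\gamma$ of an
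$\R$-tree $T$, put $\|\gamma\|_T=\inf_y d(y,\gamma y)$. The infimum is
attained on a nonempty closed subtree $T_\gamma$, which is a line, the
{\em axis}, when $\|\gamma\|_T>0$. For every $y\in T$,
\begin{equation}
\label{eq:displacement}
d(y,\gamma y)=\|\gamma\|_T+2d(y,T_\gamma)
\qquad\mbox{and}\qquad
\lim_{n\to\infty}\frac{d(y,\gamma^n y)}{n}=\|\gamma\|_T .
\end{equation}
Any three points of $T$, distinct or not, span a {\em tripod}. Its
{\em center} is the point common to the three segments joining them.

\medskip
\noindent
{\bf Assumption:} From now on $T$ carries a small minimal action of
$\Gamma$, and $T$ is not a point. (A point is dual to the zero foliation.)
\medskip

Since $\Gamma$ is finitely generated, $T$ is then a union of axes.

\begin{theorem}[Culler-Morgan {\cite[2.3 and 3.7]{CM}}]
\label{theorem:cm}
Two minimal actions of a group on $\R$-trees with the same nonzero
translation length function are equivariantly isometric, provided that one
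of them fixes no end.
\end{theorem}

Our action fixes no end. Otherwise each element of $[\Gamma,\Gamma]$ would
fix a ray tending to that end, and the two generators of a free subgroup of
$[\Gamma,\Gamma]$ would fix a common ray.

\subsection{The hyperbolic plane}

Give $S$ the hyperbolic structure obtained by gluing the sides of a regular
$4g$-gon in the usual way. The diagonals from one corner yield a
triangulation of $S$ with one vertex and $6g-3$ edges. Lift it to a geodesic
triangulation $\Delta$ of $\hyp$, and fix a vertex $p$. Then $\Gamma$ acts
freely and transitively on the vertices, each of which has valence
$$m=12g-6\geq 18 .$$
The set $\Sigma=\{s\in\Gamma: sp\mbox{ is adjacent to }p\}$ has $m$
elements, and $\Sigma=\Sigma^{-1}$. The $1$-skeleton of $\Delta$ is a planar
graph without loops or multiple edges, so by Euler's formula a finite set
$A$ of vertices spans at most $3|A|$ edges.

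We use three standard facts. Neighborhoods of points at infinity are taken
in the closed disk unless we say otherwise.

\begin{itemize}
\item[(H1)] (Morse lemma \cite[III.H.1.7]{BH}.) A quasigeodesic segment or
line in $\hyp$ is at bounded Hausdorff distance from the geodesic with the
same endpoints. The bound depends only on the quasigeodesic constants.

\item[(H2)] Let $q\in\hyp$ and $\xi,\zeta\in\partial\hyp$. Let $W$ be a
neighborhood of $\xi$ in $\partial\hyp$, and let
$U\subset\partial\hyp-\{\zeta\}$ be compact. Then there are neighborhoods
$V^+$ of $\xi$ and $V^-$ of $\zeta$ such that $\gamma U\subset W$ for every
isometry $\gamma$ with $\gamma q\in V^+$ and $\gamma^{-1}q\in V^-$.
(Indeed, $\gamma$ maps the points closer to $q$ than to $\gamma^{-1}q$ onto
the points closer to $\gamma q$ than to $q$.)

\item[(H3)] A subgroup of $\Gamma$ containing no free group of rank two is
cyclic. Hence only $O(n)$ of its elements move $p$ a distance at most $n$.
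\end{itemize}

\subsection{Actions dual to a measured lamination}

A {\em measured lamination} is a nonzero, locally finite,
$\Gamma$-invariant Borel measure $\mu$ on the space of unoriented geodesics
of $\hyp$, such that no two geodesics in its support cross. For
$\gamma\neq 1$, the intersection number $i(\mu,\gamma)$ is the mass of the
geodesics crossing a half-open fundamental segment of the axis of $\gamma$
in $\hyp$. Write $\mu(a,b)$ for the mass of the geodesics separating $a$
from $b$. If $a$ is on the axis of $\gamma$, then
\begin{equation}
\label{eq:intersection}
i(\mu,\gamma)=\lim_{n\to\infty}\frac{\mu(a,\gamma^n a)}{n}.
\end{equation}
Thurston's correspondence between laminations and foliations gives the
following; see \cite{Le}, \cite{MS} and \cite[Chapter 11]{Ka}.

\begin{theorem}[Laminations and foliations]
\label{theorem:dictionary}
To each measured lamination $\mu$ there corresponds a measured foliation on
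$S$. Its dual tree $R$ is minimal, and $\|\gamma\|_R=i(\mu,\gamma)$ for all
$\gamma\neq 1$.
\end{theorem}

\subsection{Interval exchanges}

Let $Y$ be a finite disjoint union of oriented compact intervals. An
{\em interval exchange} is an injective map $\tau$ into $Y$, defined on the
complement of a finite subset of $Y$ containing $\partial Y$, which is an
orientation-preserving isometry on each component of its domain. The next
lemma is classical (see \cite[Chapter 5]{CFS}); its short proof is recalled
in the appendix.

\begin{lemma}[Bounded return]
\label{lemma:return}
For each nondegenerate closed interval $J\subset Y$ there is an $M$ such
that every point of $J$ whose forward orbit is defined returns to $J$ in at
most $M$ steps.
\end{lemma}

\section{Balanced maps to trees}

\subsection{Finding a balanced point}

\begin{lemma}[Balanced point]
\label{lemma:balanced}
There is a point $o\in T$ such that each $x\neq o$ lies on $[o,so]$ for at
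most $m/2$ elements $s\in\Sigma$.
\end{lemma}

\pf Let $E(y)=\sum_{s\in\Sigma}d(y,sy)$. Choose a point in each $T_s$, and
let $X$ be the compact subtree spanned by these points. Nearest-point
projection to $X$ is $1$-Lipschitz and maps each $T_s$ into itself, so by
(\ref{eq:displacement}) it does not increase $E$. Hence $E$ attains its
minimum at some $o\in X$.

Given $x\neq o$, let $o'$ be the midpoint of $[o,x]$ and put
$\epsilon=d(o,o')$. Set $\eta(s)=-1$ if $x\in[o,so]$, and $\eta(s)=1$
otherwise. Replacing $o$ by $o'$ moves both ends of $[o,so]$ by $\epsilon$.
The end $o$ moves into the segment if $\eta(s)=-1$, and the end $so$ does so
if $\eta(s^{-1})=-1$. In either case the segment has length at least
$2\epsilon$. Therefore
$$d(o',so')\leq d(o,so)+\epsilon\,\bigl(\eta(s)+\eta(s^{-1})\bigr).$$
Summing over $\Sigma$ gives
$0\leq E(o')-E(o)\leq 2\epsilon\sum_s\eta(s)$, as required.
\epf

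\subsection{Definition of the map $f:\hyp\to T$}

Put $f(\gamma p)=\gamma o$, and map each edge $e$ of $\Delta$ at constant
speed onto the segment $I_e$ joining the images of its ends. The boundary of
a triangle now maps onto a tripod. A point of this tripod other than its
center and ends has two preimages on that boundary. Join them by a geodesic
chord, and send the chord to that point. These chords are disjoint and sweep
out corners of the triangle. Send the rest of the interior of the triangle
to the center. The resulting map $f$ is continuous and equivariant. Its
image $\bigcup_e I_e$ is an invariant subtree, so $f$ is onto.

Call $x\in T$ {\em regular} if it is not the center of a tripod spanned by
three points of $\Gamma o$, distinct or not. The regular points form an
invariant set with countable complement. The endpoints of a nonempty
intersection $I_e\cap I_{e'}$ are such centers. Hence
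\begin{equation}
\label{eq:interior}
\mbox{a regular point of $I_e\cap I_{e'}$ is interior to the segment
$I_e\cap I_{e'}$.}
\end{equation}
For regular $x$, the set $f^{-1}(x)$ is a $1$-manifold which avoids the
vertices and meets each triangle in at most one chord. Its components are
the {\em leaves at level $x$}. By Lemma \ref{lemma:balanced} and
equivariance, $f^{-1}(x)$ crosses at most $m/2$ of the edges at any vertex.

\subsection{Straightening the leaves}

\begin{proposition}[Leaves are quasigeodesics]
\label{proposition:leaves}
There is a constant $D>0$ for which the following hold.
\begin{enumerate}
\item Every leaf is a line with two distinct endpoints in $\partial\hyp$.
It is at Hausdorff distance at most $D$ from the geodesic joining them,
which we call its {\em straightening}.
\item Let $\lambda$ be an oriented leaf at level $x$ crossing an edge $e$,
and let $V$ be a neighborhood of its forward endpoint. Then there are an
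integer $N$ and a neighborhood $J$ of $x$ in $I_e$ such that, for every
regular $y\in J$, the leaf at level $y$ crossing $e$ in the same direction
has all its edges from the $N$th after $e$ onward contained in $V$.
\end{enumerate}
\end{proposition}

\pf A leaf determines a path without repeated edges in the graph dual to
$\Delta$. Let $\alpha$ be a finite subpath, and let $\beta$ be a shortest
path in the dual graph with the same ends. We regard $\alpha$ and $\beta$ as
sets of edges of $\Delta$. Their sum is a mod $2$ cycle in the plane, so it
bounds a finite union of dual $2$-cells. In other words, there is a finite
set $A$ of vertices such that the symmetric difference of $\alpha$ and
$\beta$ consists of the edges with exactly one end in $A$.

Count the $m|A|$ pairs $(v,e)$ in which $v\in A$ is an end of the edge $e$.
At most $6|A|$ of them have both ends of $e$ in $A$. At most $m|A|/2$ have
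$e\in\alpha$. In each remaining pair, $e$ lies in $\beta$ and determines
$v$. Thus
$$m|A|\leq 6|A|+\frac{m}{2}|A|+|\beta| .$$
As $m\geq18$, this gives $|A|\leq|\beta|$. Every edge of $\alpha$ lies in
$\beta$ or has an end in $A$, so
$$|\alpha|\leq|\beta|+m|A|\leq(m+1)|\beta| .$$
In particular no leaf is a circle, since we could then take $\alpha$ to be
the whole leaf and $\beta$ to be empty. The dual graph is quasi-isometric to
$\hyp$, so the leaves are quasigeodesic lines with uniform constants. Now
(1) follows from (H1).

For (2), let $e=e_0,e_1,e_2,\dots$ be the edges crossed by $\lambda$. By
(\ref{eq:interior}), $J=I_{e_0}\cap\dots\cap I_{e_N}$ is a neighborhood of
$x$ in $I_e$. For regular $y\in J$, the leaf at level $y$ through $e$
crosses $e_0,\dots,e_N$ in turn. If $z$ is on $e_N$ or on a later edge of
that leaf, then by (H1) the geodesic from a fixed point of $e$ to $z$ passes
within a uniformly bounded distance of $e_N$. Since $e_N$ tends to the
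forward endpoint of $\lambda$, all such $z$ lie in $V$ once $N$ is large.
\epf

\section{Proving that a level set follows one geodesic}

\begin{proposition}[One geodesic for each level]
\label{proposition:one}
All leaves at a given regular level $x$ have the same straightening.
\end{proposition}

The proof occupies this section. Suppose that $\lambda_0$ and $\lambda_1$
are leaves at level $x$ with different straightenings.

\subsection{The interval exchange}

Let $e=[u,v]$ be an oriented edge, and orient $I_e$ from $f(u)$ to $f(v)$.
Let $uvw$ be the triangle on the left of $e$, and let $c$ be the center of
its tripod. Define
$$
\sigma(e,y)=
\begin{cases}
([u,w],y) & \mbox{if $y$ is strictly between $f(u)$ and $c$,}\\
([w,v],y) & \mbox{if $y$ is strictly between $c$ and $f(v)$.}
\end{cases}
$$
For regular $y\in I_e$, all iterates $\sigma^k(e,y)$ are defined. They list
the edges met by the leaf at level $y$ after it crosses $e$ from right to
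left. The map $\sigma$ is injective, commutes with the action
$\gamma(e,y)=(\gamma e,\gamma y)$, and preserves length and orientation on
each piece. There are $m$ orbits of oriented edges, so modulo $\Gamma$ the
map $\sigma$ is an interval exchange.

\subsection{Two ways to return}

Orient each $\lambda_i$ so that its forward endpoint $\xi_i$ is not an
endpoint of the other leaf, and call its backward endpoint $\zeta_i$. Choose
disjoint compact neighborhoods $U_0,U_1\subset\partial\hyp$ of
$\xi_0,\xi_1$ such that $U=U_0\cup U_1$ contains neither $\zeta_0$ nor
$\zeta_1$. Choose an oriented edge $e_i$ which $\lambda_i$ crosses from
right to left. By (\ref{eq:interior}), $x$ is interior to the segment
$I=I_{e_0}\cap I_{e_1}$, which we identify with an interval in $\R$.

\begin{lemma}[Return elements]
\label{lemma:elements}
There are a closed interval $J$ about $x$ in the interior of $I$, a finite
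set $F\subset\Gamma$, and real numbers $t(\gamma)$ for $\gamma\in F$, with
the following property. For each regular $y\in J$ and each $i\in\{0,1\}$
there is an element $\gamma=\gamma(i,y)\in F$ such that
\begin{enumerate}
\item $\gamma^{-1}y\in J$;
\item on a neighborhood of $y$ in $I$, the map $\gamma^{-1}$ is translation
by $t(\gamma)$;
\item $\gamma U\subset U_i$.
\end{enumerate}
\end{lemma}

\pf By (H2) there are neighborhoods $V_i^+$ of $\xi_i$ and $V_i^-$ of
$\zeta_i$ such that $\gamma U\subset U_i$ whenever
$\gamma e_i\subset V_i^+$ and $\gamma^{-1}e_i\subset V_i^-$. Apply
Proposition \ref{proposition:leaves}(2) to both leaves in both directions.
This gives $N\geq1$ and a closed interval $J$ about $x$ in the interior of
$I$ such that, for all regular $y\in J$ and all $k\geq N$, the edge of
$\sigma^{\pm k}(e_i,y)$ lies in $V_i^\pm$.

Let $M$ be a bound from Lemma \ref{lemma:return} that serves for both
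intervals $\{e_i\}\times J$. Starting at $(e_i,y)$ and waiting for the $N$th
return modulo $\Gamma$, we find $k$ and $\gamma$ with
$$\sigma^k(e_i,y)=(\gamma e_i,y),\qquad \gamma^{-1}y\in J,\qquad
N\leq k\leq NM .$$
This proves (1). Since $k\leq NM$, the elements $\gamma$ that arise form a
finite set $F$.

As $\sigma$ preserves orientation, $I_{e_i}$ and $\gamma I_{e_i}$ agree near
$y$ as oriented segments. So $\gamma^{-1}$ is a translation of $I$ near $y$.
The amount of translation depends only on $\gamma$, because $I\cap\gamma I$
is a single segment. This proves (2).

Finally, $k\geq N$ gives $\gamma e_i\subset V_i^+$. By equivariance,
$$\sigma^{-k}(e_i,\gamma^{-1}y)=(\gamma^{-1}e_i,\gamma^{-1}y),$$
and $\gamma^{-1}y$ is a regular point of $J$, so
$\gamma^{-1}e_i\subset V_i^-$. This proves (3).
\epf

\subsection{The count}

\noindent
{\bf Proof of Proposition \ref{proposition:one}: }
For a word $w=(i_1,\dots,i_n)\in\{0,1\}^n$, put $y_0=x$ and define
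$$\gamma_j=\gamma(i_j,y_{j-1}),\qquad y_j=\gamma_j^{-1}y_{j-1},\qquad
\gamma_w=\gamma_1\gamma_2\cdots\gamma_n .$$
Each $y_j$ is a regular point of $J$, so this makes sense. Also
$d(p,\gamma_wp)\leq Cn$, where $C=\max_{\gamma\in F}d(p,\gamma p)$.

The $2^n$ elements $\gamma_w$ are distinct. Indeed, suppose that $w$ and
$w'$ first differ in position $j$. They then give the same element
$h=\gamma_1\cdots\gamma_{j-1}$. By Lemma \ref{lemma:elements}(3), one of
$\gamma_wU$ and $\gamma_{w'}U$ lies in $hU_0$ and the other in $hU_1$, and
these sets are disjoint.

Near $x$ in $I$, the map $\gamma_w^{-1}$ is translation by
$t(\gamma_1)+\dots+t(\gamma_n)$. This sum depends only on how often each
element of $F$ occurs, so it takes at most $(n+1)^{|F|}$ values. If $w$ and
$w'$ give the same value, then $\gamma_w\gamma_{w'}^{-1}$ belongs to the
group
$$Z=\{\gamma\in\Gamma:\gamma\mbox{ fixes pointwise some neighborhood of $x$
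in $I$}\},$$
and it moves $p$ by at most $2Cn$. Any two elements of $Z$ fix a common
nondegenerate segment, so by smallness $Z$ contains no free group of rank
two. By (H3), each value of the sum therefore comes from only $O(n)$ words.
Hence
$$2^n=O\bigl(n\,(n+1)^{|F|}\bigr),$$
which is absurd.
\epf

\section{Constructing the lamination dual to the given action}

\subsection{Definition of the measure $\mu$}

For regular $x$, let $\ell(x)$ be the common straightening of the leaves at
level $x$; there is such a leaf because $f$ is onto. The sets $\ell(x)$ and
$f^{-1}(x)$ are at Hausdorff distance at most $D$. The map $\ell$ is
equivariant. By Proposition \ref{proposition:leaves}(2) it is continuous on
the regular points of each $I_e$, and hence Borel.

Let $\nu$ be length measure on $T=\bigcup_eI_e$. Almost every point is
regular, so we may define the invariant measure
$$\mu=\ell_*\nu$$
on the space of geodesics. Leaves at different levels are disjoint, so
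$\ell(x)$ never crosses $\ell(y)$. Since crossing is an open condition, no
two geodesics in the support of $\mu$ cross.

A closed ball of radius $2D$ meets a bounded number of triangles. So there
is a constant $K$ such that the image under $f$ of any such ball is a
subtree of total length at most $K$. If $a\in\hyp$ is within $D$ of
$\ell(x)$, then $x$ lies in the image of the ball centered at $a$. Hence
\begin{align}
\nu\{x: d(a,\ell(x))\leq D\}&\leq K &&\mbox{for every $a\in\hyp$,}
\label{eq:mass}\\
d(f(a),x)&\leq K &&\mbox{whenever $d(a,\ell(x))\leq D$.}
\label{eq:near}
\end{align}
By (\ref{eq:mass}), $\mu$ is locally finite. It is nonzero because $T$ is
not a point. Thus $\mu$ is a measured lamination.

\subsection{Comparing lengths}

\begin{lemma}[$\ell(x)$ separates as $x$ does]
\label{lemma:separate}
Let $x$ be regular, and let $a,b\in\hyp$ be at distance greater than $D$
from $\ell(x)$. Then $\ell(x)$ separates $a$ from $b$ if and only if
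$x\in[f(a),f(b)]$.
\end{lemma}

\pf The points at distance greater than $D$ from $\ell(x)$ form two
connected sets $P^+$ and $P^-$, one on each side. Neither meets $f^{-1}(x)$,
so each is mapped into a single component of $T-\{x\}$. We must show that
these two components differ. Since $f$ is onto, (\ref{eq:near}) shows that
$f(P^+)\cup f(P^-)$ contains every point at distance greater than $K$ from
$x$. But $x$ lies on an axis, so such points occur in at least two
components of $T-\{x\}$.
\epf

\noindent
{\bf Proof of Theorem \ref{theorem:main}: }
Let $a,b\in\hyp$. Then $\mu(a,b)$ is the $\nu$-measure of the set of $x$ for
which $\ell(x)$ separates $a$ from $b$, and $d(f(a),f(b))$ is the
$\nu$-measure of $[f(a),f(b)]$. By Lemma \ref{lemma:separate} and
(\ref{eq:mass}), these two sets differ in a set of measure at most $2K$. So
$$\bigl|\,\mu(a,b)-d(f(a),f(b))\,\bigr|\leq 2K .$$
Given $\gamma\neq1$, take $a$ on its axis in $\hyp$ and $b=\gamma^na$.
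Divide by $n$ and let $n\to\infty$. By (\ref{eq:displacement}) and
(\ref{eq:intersection}),
$$i(\mu,\gamma)=\|\gamma\|_T .$$
Theorem \ref{theorem:dictionary} now provides a measured foliation on $S$
whose dual tree $R$ is minimal and has the same translation lengths as $T$.
By Theorem \ref{theorem:cm}, $R$ and $T$ are equivariantly isometric.
\epf

\section{Appendix}

We prove Lemma \ref{lemma:return}. Let $J^\circ$ be the interior of $J$, and
let $B$ be the finite set consisting of the endpoints of $J$ and the points
where $\tau$ is undefined. Mark a point $y\in J^\circ$ if, for some
$k\geq0$, we have $\tau^ky\in B$ while none of $\tau y,\dots,\tau^ky$ lies
in $J^\circ$. As $\tau$ is injective, each point of $B$ accounts for at most
one mark. So the marks cut $J^\circ$ into finitely many open intervals. Let
$J'$ be one of them.

Suppose that $k\geq 1$ and that $\tau J',\dots,\tau^{k-1}J'$ are intervals
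disjoint from $J^\circ$. Since $J'$ contains no mark, $\tau^{k-1}J'$ misses
$B$. Hence $\tau^kJ'$ is an interval of the same length as $J'$. For the
same reason $\tau^kJ'$ contains no endpoint of $J$, so it is either
contained in $J^\circ$ or disjoint from it. As long as the second
alternative persists, the intervals $J',\tau J',\dots,\tau^kJ'$ are pairwise
disjoint, by injectivity. Since $Y$ has finite length,
$\tau^kJ'\subset J^\circ$ for some $k\geq1$. By continuity, $\tau^k$ also
maps each endpoint of $J'$ at which it is defined into $J$. The closures of
the intervals $J'$ cover $J$, so we may take $M$ to be the largest of these
finitely many $k$.
\epf

\end{document}
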